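\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathsf{U}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Std}{\mathsf{Std}}
\newcommand{\Pol}{\mathsf{P}}
\newcommand{\wsup}{\mathsf{sup}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\ist}{\mathsf{ist}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\Edge}{\mathsf{Edge}}
\newcommand{\Bl}{\mathsf{Bl}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\ff}{\mathsf{ff}}
\newcommand{\tr}{\mathsf{tt}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\con}{\mathsf{con}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\pr}{\mathrm{pr}}
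\newcommand{\her}{^{\mathsf{h}}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{W-types in setoids from ordinary W-types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which of the usual type formers are needed to construct W-types in the category of setoids. Emmenegger built them from dependent W-types. We show that ordinary W-types and intensional identity types are enough, with no elimination into a universe, no natural numbers or Booleans, and no extensionality principle. Both hypotheses imply a single principle about predicates on trees, from which we obtain initial algebras for all dependent polynomial endofunctors on setoids. We also show that ordinary W-types alone are not enough: in a realisability model with W-types, natural numbers and disjoint sums, an explicit polynomial endofunctor on setoids has no fixed point.
\end{abstract}

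\maketitle

\section{Introduction}

This paper asks what an intensional type theory must contain in order for its setoids to have W-types, that is, initial algebras for polynomial endofunctors~\cite{MP00}. Emmenegger~\cite{Emm21} constructed these algebras in a theory with unit type, $\sum$-types, $\prod$-types and the dependent W-types of Petersson and Synek~\cite{PS89}, using neither identity types nor elimination into a universe. He also expected setoids to have dependent W-types in that theory. The statement one would most like is that \emph{ordinary} W-types already suffice. We show that this is false, and that it becomes true as soon as identity types are added.

More precisely, let $\T_0$ be the theory of the unit type, $\sum$-types, $\prod$-types and ordinary W-types, with elimination into small types only. We isolate a principle (Her), which says that for each predicate on a W-type one can express that it holds at all subtrees of a tree. Theorem~\ref{thm:init} states that, in $\T_0$ with (Her), every dependent polynomial endofunctor on setoids has an initial algebra. The principle is immediate from dependent W-types, so this contains Emmenegger's theorem and confirms his expectation. In Theorem~\ref{thm:id} we derive (Her) from intensional identity types alone. On the other hand, Theorem~\ref{thm:counter} shows that the polynomial endofunctor
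\[
X\ \longmapsto\ \sum_{\alpha:\N\to\mathsf 2}\big((\alpha\approx 0)\Rightarrow X\big)
\]
cannot be proved to have an initial algebra in $\T_0$, even after adding natural numbers and disjoint sums. Together these results decide the question for every combination of the type formers just mentioned (Corollary~\ref{cor:class}).

The obvious way to express a hereditary property with identity types is to compare two relabellings of a tree. This needs function extensionality at every node. We compare two relabellings of a single path instead. Paths are coded in a W-type whose branching functions are either constant or have empty domain. Constant functions can be compared without extensionality, and we arrange that the two functions with empty domain are judgementally equal.

The countermodel consists of modest sets. We partition a modest set into the classes of points that no computable Boolean function separates, partition each class in the same way, and so on. We admit only those families of types that become constant after a fixed finite number of these steps. Such families are closed under W-types, but the equality of a setoid of trees would need one further step for each level of a tree.

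As reported in~\cite[Section~1]{Emm21}, W-types in setoids were first constructed by Palmgren, using elimination into a universe. Van den Berg~\cite{vdB05} constructed W-types in exact completions by means of paths. His argument assumes natural numbers and finite limits, and the latter are not available for the types of a fully intensional theory. Gambino and Hyland~\cite{GH04} obtained dependent W-types from ordinary ones in locally cartesian closed categories; the comparison of two relabellings is their idea. The intensional encodings of inductive types by W-types in~\cite{Hug21,MS23} work in the presence of a universe, and the recent setoid model of Pitts~\cite{Pit26} uses induction-recursion. Our matching relation on trees is that of Palmgren and Emmenegger, and finding an initial algebra inside an algebra with injective structure map is a classical method~\cite{TAKR75}. The countermodel grew out of Escard\'o's observation that totally separated types need not be closed under $\sum$-types, because a limit point can be doubled~\cite{Esc}. We know of no earlier impossibility result for W-types in setoids.

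Section~\ref{sec:prelim} fixes the theories and the notation. Section~\ref{sec:her} introduces (Her) and derives it in four ways. The initial algebras are constructed in Section~\ref{sec:init}, and the countermodel in Section~\ref{sec:model}. Unlike those of~\cite{Emm21}, our proofs have not been checked by machine.

\section{Preliminaries}\label{sec:prelim}

We describe the type theories in Section~\ref{ssec:tt}, setoids in Section~\ref{ssec:std}, and polynomial functors in Section~\ref{ssec:poly}.

\subsection{The type-theoretic setting}\label{ssec:tt}

We use the logical framework of~\cite[Section~2.1]{Emm21}. It has record types, $\prod$-types with $\eta$-conversion, and a universe $\U$ closed under $\prod$-types, whose elements are the \emph{small} types. The universe serves only to speak of types and families: unless stated otherwise, eliminators have motives with values in $\U$. Propositions are read as types, $X\leftrightarrow Y$ means that there are functions in both directions, and $\equiv$ is judgemental equality.

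The theory $\T_0$ has a small unit type $\mathsf 1$ and closes $\U$ under $\sum$-types and W-types. For $X:\U$ and $Y:X\to\U$, the type $\W(X,Y)$ has the constructor $\wsup\,x\,f$, where $x:X$ and $f:Y x\to\W(X,Y)$, with the usual eliminator and computation rule. These give functions $\node$ and $\ist$ with
\[
\node(\wsup\,x\,f)\equiv x,\qquad \ist(\wsup\,x\,f)\equiv f.
\]
Thus $\ist\,w\,y$ is the immediate subtree of $w$ on the branch $y:Y(\node\,w)$. We consider four extensions of $\T_0$.
\begin{itemize}
\item[(Id)] Intensional identity types $x=x'$ for small types.
\item[(DW)] Dependent W-types. Given $I:\U$, a node family $N:I\to\U$, a branching family $Br:\prod_i N i\to\U$ and arities $ar(i,n,b):I$, there is a family $\mathsf{DW}:I\to\U$ inductively generated by
\[
\mathsf{dsup}:\prod_{i:I}\prod_{n:Ni}\Big(\prod_{b:Br(i,n)}\mathsf{DW}(ar(i,n,b))\Big)\to\mathsf{DW}\,i.
\]
\item[(LW)] Large elimination for W-types: families $\W(X,Y)\to\U$ may be defined by recursion.
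\item[(LN)] Natural numbers $\N$ with large elimination: sequences of families $\N\to X\to\U$ may be defined by recursion.
\end{itemize}
The theory of~\cite{Emm21} is $\T_0+{}$(DW).

Finally, $\T_1$ extends $\T_0$ with an empty type $\mathsf 0$, natural numbers with small elimination, and binary sums with both small and large elimination. Large elimination for sums provides, for $C:X\to\U$ and $D:Y\to\U$, a family $[C,D]:X+Y\to\U$ that computes to $C$ and $D$ on the two summands. In particular $\T_1$ has the type $\mathsf 2:=\mathsf 1+\mathsf 1$, whose elements we call $0$ and $1$, and a family on $\mathsf 2\times\mathsf 2$ that is $\mathsf 1$ on the diagonal and $\mathsf 0$ elsewhere.

\subsection{Setoids and setoid families}\label{ssec:std}

A \emph{setoid} $A$ is a small type $|A|$ with an equivalence relation ${\approx}:|A|\to|A|\to\U$. We write $A\Rightarrow A'$ for the setoid of \emph{extensional} functions, that is, of functions paired with a proof that they preserve $\approx$, compared pointwise. These are the arrows of the category $\Std$. Such a function $f$ is \emph{injective} if $fa\approx fa'$ implies $a\approx a'$. A predicate $S:|A|\to\U$ is \emph{extensional} if $a\approx a'$ and $Sa$ imply $Sa'$. The \emph{subsetoid} on $S$ has underlying type $\sum_a Sa$, and its equality compares first components.

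A \emph{setoid family} $B$ over $A$ consists of setoids $Ba$ and transports $B_\alpha:Ba\Rightarrow Ba'$ for $\alpha:a\approx a'$, which are functorial up to $\approx$ and satisfy $B_\alpha\approx B_{\alpha'}$ for all $\alpha,\alpha':a\approx a'$. Its \emph{total setoid} $\Sigma B$ consists of the pairs $(a,b)$ with $b:Ba$, where
\[
(a,b)\approx(a',b')\ :=\ \sum_{\alpha:a\approx a'}B_\alpha b\approx b'.
\]

\subsection{Polynomial functors and W-types}\label{ssec:poly}

The \emph{polynomial endofunctor} $\Pol_B$ sends a setoid $X$ to the setoid of pairs $(a,k)$ with $a:A$ and $k:Ba\Rightarrow X$, and acts on arrows by composition. Two pairs are equal if there is $\alpha:a\approx a'$ with $k\approx k'\circ B_\alpha$. Equivalently,
\begin{equation}\label{eq:polyeq}
(a,k)\approx(a',k')\ \leftrightarrow\ (a\approx a')\times\prod_{b,b'}\big((a,b)\approx(a',b')\to kb\approx k'b'\big).
\end{equation}
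From left to right, use that $k'$ is extensional and that transport does not depend on $\alpha$. For the converse, take $b':=B_\alpha b$.

A \emph{signature} over a setoid $I$ is a setoid family $B$ over $A$ together with $t:A\Rightarrow I$ and $r:\Sigma B\Rightarrow I$. It determines a \emph{dependent polynomial endofunctor} $\Pol$ on $\Std/I$, as in~\cite{GH04}. For $p:X\Rightarrow I$, the setoid $\Pol X$ is the subsetoid of $\Pol_BX$ on those $(a,k)$ such that
\[
p(kb)\approx r(a,b)\quad\text{for all }b:Ba,
\]
and it lies over $I$ by $(a,k)\mapsto ta$. We leave the proof of this condition implicit, since equality ignores it. When $I$ is terminal we recover $\Pol_B$.

An \emph{algebra} is an object $(X,p)$ with a map $s:\Pol X\Rightarrow X$ such that $p(s(a,k))\approx ta$. A \emph{morphism} from it to an algebra $(C,q,c)$ is a map $h:X\Rightarrow C$ with $q\circ h\approx p$ and $h(s(a,k))\approx c(a,h\circ k)$. We call an algebra \emph{monic} if $s$ is injective. By Lambek's lemma, initial algebras are monic. Setoids \emph{have W-types} if every $\Pol_B$ has an initial algebra, and \emph{have dependent W-types} if every $\Pol$ has one.

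\section{Hereditary predicates}\label{sec:her}

In Section~\ref{ssec:herdef} we state the principle on which the construction rests, and note three immediate sources for it. In Section~\ref{ssec:id} we derive it from identity types. Throughout, $\W$ stands for a W-type $\W(X,Y)$.

\subsection{The principle}\label{ssec:herdef}

\begin{dfn}
A \emph{hereditary part} of $P:\W\to\U$ is a family $P\her:\W\to\U$ such that, for all $w:\W$,
\begin{equation}\label{eq:her}
P\her w\ \leftrightarrow\ Pw\times\prod_{y:Y(\node\,w)}P\her(\ist\,w\,y).
\end{equation}
The principle (Her) assigns a hereditary part to every $X$, $Y$ and $P$.
\end{dfn}

No equation is imposed on the two functions in~\eqref{eq:her}.

\begin{prop}\label{prop:easy}
Over $\T_0$, each of \textup{(DW)}, \textup{(LW)} and \textup{(LN)} implies \textup{(Her)}.
\end{prop}

\begin{proof}
With (DW), take the dependent W-type indexed by $\W$ with node family $P$, branching $Y(\node\,w)$ and arities $\ist\,w\,y$. The constructor gives one direction of~\eqref{eq:her} and case analysis gives the other. With (LW), read~\eqref{eq:her} at $w\equiv\wsup\,x\,f$ as a recursive definition. With (LN), put $H_0w:=\mathsf 1$ and $H_{n+1}w:=Pw\times\prod_yH_n(\ist\,w\,y)$, and let $P\her w:=\prod_nH_nw$.
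\end{proof}

\subsection{Hereditary predicates from identity types}\label{ssec:id}

We now work in $\T_0+{}$(Id), and begin with two facts about W-types.

\begin{lem}\label{lem:wid}\hfill
\begin{enumerate}
\item If $w=w'$, then $\node\,w=\node\,w'$, and for every branch $y$ of $w$ there is a branch $y'$ of $w'$ with $\ist\,w\,y=\ist\,w'\,y'$.
\item For every $Z:\U$, every $w$ and every branch $y$ of $w$, there is a function $(\ist\,w\,y=w)\to Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is identity elimination. For (2) we prove $Sw:=\prod_y(\ist\,w\,y=w)\to Z$ by induction. Let $w\equiv\wsup\,x\,f$ and $e:fy=w$. Transporting the inductive hypothesis $S(fy)$ along $e$ gives a term of $Sw$, which we apply to $y$ and $e$.
\end{proof}

Fix $P:\W\to\U$. The type of \emph{edges} is $\Edge:=\sum_{v:\W}Y(\node\,v)$. An edge $d$ has source $\src\,d:=\pr_1d$ and target $\tgt\,d:=\ist\,(\pr_1d)\,(\pr_2d)$. As we have no Booleans, we use their Church encoding $\Bl:=\W\to\W\to\W$, with
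\[
\ff:=\lambda v,v'.\,v,\qquad \tr:=\lambda v,v'.\,v',\qquad n\wedge m:=\lambda v,v'.\,n\,v\,(m\,v\,v').
\]
Note that $\ff\wedge m\equiv\ff$ and $\tr\wedge m\equiv m$.

\begin{dfn}\label{def:chain}
Let $u:\W$. The type of \emph{links} towards $u$ is
\[
L_u:=\sum_{d:\Edge}\ \sum_{m:\Bl}\Big((\tgt\,d=u\to Pu)\to(m=\tr\to Pu)\to Pu\Big).
\]
We write $d_\ell$, $m_\ell$ and $\delta_\ell$ for the components of a link $\ell$. The types of \emph{chains} and of \emph{annotated chains} are
\[
\Ch_u:=\W\big(L_u,\ \lambda\ell.\,(m_\ell=\tr)\big),\qquad
\Ch'_u:=\W\big(L_u\times\W,\ \lambda z.\,(m_{\pr_1z}=\tr)\big).
\]
Define $\Phi:\Ch_u\to\Bl\to\W\to\Ch'_u$ by the recursion
\[
\Phi\,(\wsup\,\ell\,g)\,n\,v:=\wsup\,\big(\ell,\ n\,v\,(\src\,d_\ell)\big)\,\big(\lambda e.\,\Phi\,(g\,e)\,(n\wedge m_\ell)\,(\tgt\,d_\ell)\big).
\]
Finally, for $v:\W$, put
\[
R(v,u):=\sum_{c,c':\Ch_u}\big(\Phi\,c\,\ff\,v=\Phi\,c'\,\tr\,v\big).
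\]
\end{dfn}

The type $R(v,u)$ stands for ``$u$ is a proper subtree of $v$''. The flag $m_\ell$ says whether the chain continues. The component $\delta_\ell$ says that either $u$ has been reached or the chain continues, where the disjunction is encoded relative to the goal $Pu$, as in Friedman's translation~\cite{Fri78}. In mode $\ff$ the function $\Phi$ annotates each link with the tree at which it ought to start, and in mode $\tr$ with the tree at which it does start. The conjunction $n\wedge m_\ell$ makes the two modes coincide beyond the last link.

\begin{lem}\label{lem:reach}
Let $d:\Edge$ and $u,v:\W$.
\begin{enumerate}
\item $R(\src\,d,\tgt\,d)$ holds.
\item $R(\tgt\,d,u)$ implies $R(\src\,d,u)$.
\item Suppose that, for every branch $y$ of $v$, each of $\ist\,v\,y=u$ and $R(\ist\,v\,y,u)$ implies $Pu$. Then $R(v,u)$ implies $Pu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $u:=\tgt\,d$ and $\ell:=(d,\ff,\lambda k_1,k_2.\,k_1\,\refl)$. From $\ff=\tr$, by evaluating at $\tgt\,d$ and $\src\,d$, we get $\tgt\,d=\src\,d$. So Lemma~\ref{lem:wid}(2) provides a function $g:(\ff=\tr)\to\Ch_u$. Put $c:=\wsup\,\ell\,g$. Both for $n\equiv\ff$ and for $n\equiv\tr$ we have $n\wedge\ff\equiv\ff$, and hence
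\[
\Phi\,c\,n\,(\src\,d)\equiv\wsup\,(\ell,\src\,d)\,\big(\lambda e.\,\Phi\,(g\,e)\,\ff\,(\tgt\,d)\big).
\]
Therefore $(c,c,\refl):R(\src\,d,u)$.

(2) Let $(c,c',\varepsilon):R(\tgt\,d,u)$ and $\ell:=(d,\tr,\lambda k_1,k_2.\,k_2\,\refl)$. Put
\[
K:=\lambda z.\,\wsup\,(\ell,\src\,d)\,(\lambda e.\,z)\ :\ \Ch'_u\to\Ch'_u.
\]
Since $\ff\wedge\tr\equiv\ff$ and $\tr\wedge\tr\equiv\tr$, we have
\begin{align*}
\Phi\,(\wsup\,\ell\,(\lambda e.\,c))\,\ff\,(\src\,d)&\equiv K\,(\Phi\,c\,\ff\,(\tgt\,d)),\\
\Phi\,(\wsup\,\ell\,(\lambda e.\,c'))\,\tr\,(\src\,d)&\equiv K\,(\Phi\,c'\,\tr\,(\tgt\,d)).
\end{align*}
Applying $K$ to $\varepsilon$ identifies the right-hand sides.

(3) Let $(c,c',\varepsilon):R(v,u)$. By W-elimination we may assume that $c\equiv\wsup\,\ell\,g$ and $c'\equiv\wsup\,\ell'\,g'$. Then $\varepsilon$ identifies the two trees
\begin{gather*}
\wsup\,(\ell,v)\,\big(\lambda e.\,\Phi\,(g\,e)\,\ff\,(\tgt\,d_\ell)\big),\\
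\wsup\,(\ell',\src\,d_{\ell'})\,\big(\lambda e'.\,\Phi\,(g'e')\,m_{\ell'}\,(\tgt\,d_{\ell'})\big).
\end{gather*}
Comparing nodes gives $d_\ell=d_{\ell'}$ and $v=\src\,d_{\ell'}$, and so $v=\src\,d_\ell$. Transport the hypothesis along the last equality and instantiate it at the branch $\pr_2d_\ell$. This gives
\[
k_1:(\tgt\,d_\ell=u)\to Pu,\qquad k_2:R(\tgt\,d_\ell,u)\to Pu.
\]
In view of $\delta_\ell\,k_1$, it remains to derive $Pu$ from $e:m_\ell=\tr$. By Lemma~\ref{lem:wid}(1) there is $e':m_{\ell'}=\tr$ such that, with $c_1:=g\,e$ and $c_2:=g'e'$,
\[
\Phi\,c_1\,\ff\,(\tgt\,d_\ell)=\Phi\,c_2\,m_{\ell'}\,(\tgt\,d_{\ell'}).
\]
Keeping $c_2$ fixed, rewrite the right-hand side along $e'$ and $d_\ell=d_{\ell'}$. It becomes $\Phi\,c_2\,\tr\,(\tgt\,d_\ell)$. Thus $R(\tgt\,d_\ell,u)$ holds, and $k_2$ applies.
\end{proof}

We do not know that $e'$ is related to $e$ in any useful way, since identity proofs need not be unique. This is why $R$ involves two chains.

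\begin{thm}\label{thm:id}
The theory $\T_0+{}$\textup{(Id)} proves \textup{(Her)}.
\end{thm}

\begin{proof}
Define
\[
P\her w:=Pw\times\prod_{u:\W}\big(R(w,u)\to Pu\big).
\]
Assume $P\her w$ and let $y$ be a branch of $w$. Apply Lemma~\ref{lem:reach} to the edge $(w,y)$. Part (1) gives $P(\ist\,w\,y)$, and part (2) shows that $R(\ist\,w\,y,u)$ implies $Pu$. Hence $P\her(\ist\,w\,y)$.

Conversely, assume $Pw$, and $P\her(\ist\,w\,y)$ for all $y$. Then $\ist\,w\,y=u$ implies $Pu$ by transport, and $R(\ist\,w\,y,u)$ implies $Pu$ by definition. By part (3), $R(w,u)$ implies $Pu$.
\end{proof}

\section{Initial algebras}\label{sec:init}

In this section we work in $\T_0+{}$(Her), without identity types, and fix a signature $(I,A,B,t,r)$. We construct a monic algebra in Section~\ref{ssec:trees} and inductive predicates in Section~\ref{ssec:ind}. In Section~\ref{ssec:init} we show that the least subalgebra of a monic algebra is initial.

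\subsection{The algebra of extensional trees}\label{ssec:trees}

Let $\W$ be the W-type of the underlying type family of $B$. The matching relation of~\cite{Emm21} is binary, but it is a hereditary property of a suitable product of two trees.

\begin{lem}\label{lem:match}
There is a symmetric and transitive relation $M:\W\to\W\to\U$ such that $M(w,w')$ is logically equivalent to
\begin{equation}\label{eq:match}
(\node\,w\approx\node\,w')\times\prod_{b,b'}\big((\node\,w,b)\approx(\node\,w',b')\to M(\ist\,w\,b,\ist\,w'\,b')\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\W_2$ be the W-type with nodes $|A|\times|A|$, in which the branches at $(a,a')$ are the triples $(b,b',\beta)$ with $\beta:(a,b)\approx(a',b')$. Define $\otimes:\W\to\W\to\W_2$ by recursion on the first argument:
\[
(\wsup\,a\,f)\otimes w':=\wsup\,(a,\node\,w')\,\big(\lambda(b,b',\beta).\,fb\otimes\ist\,w'\,b'\big).
\]
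Let $P:\W_2\to\U$ say that the two components of the root node are equal in $A$, and put $M(w,w'):=P\her(w\otimes w')$. For $w\equiv\wsup\,a\,f$, the equivalence with~\eqref{eq:match} is~\eqref{eq:her} up to currying. It follows for all $w$ by W-elimination.

Symmetry follows from~\eqref{eq:match} by induction on $w$, since the equalities of $A$ and $\Sigma B$ are symmetric. For transitivity, again by induction, let $w\equiv\wsup\,a\,f$ and assume $M(w,w')$ and $M(w',w'')$. The three nodes are equal; let $\alpha:a\approx\node\,w'$. Given $(a,b)\approx(\node\,w'',b'')$, put $b':=B_\alpha b$. Then $(a,b)\approx(\node\,w',b')\approx(\node\,w'',b'')$. Hence $M(fb,\ist\,w'\,b')$ and $M(\ist\,w'\,b',\ist\,w''\,b'')$, and the inductive hypothesis for $fb$ concludes.
\end{proof}

\begin{prop}\label{prop:monic}
The functor $\Pol$ has a monic algebra.
\end{prop}

\begin{proof}
Let $T$ be the setoid on $\sum_{w:\W}M(w,w)$ whose equality is $M$ on first components. It lies over $I$ by $t\circ\node$. For $(a,k):\Pol_BT$ put $\bar s(a,k):=\wsup\,a\,(\lambda b.\,\pr_1(kb))$. Comparing~\eqref{eq:match} with~\eqref{eq:polyeq} gives
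\[
M\big(\bar s(a,k),\bar s(a',k')\big)\ \leftrightarrow\ (a,k)\approx(a',k').
\]
So $\bar s(a,k)$ matches itself, and $\bar s$ lifts to an extensional and injective map $\Pol_BT\Rightarrow T$. Its restriction to $\Pol T$ lies over $I$.
\end{proof}

\subsection{Inductive predicates}\label{ssec:ind}

Following Aczel~\cite{Acz77}, a \emph{rule set} on a setoid $J$ consists of a small type $\mathcal R$ of rules and, for each $\rho:\mathcal R$, a conclusion $\con\,\rho:J$, a small type $Z\rho$ and premises $\pre\,\rho:Z\rho\to|J|$. No equality on $\mathcal R$ or $Z\rho$ is required. A predicate $S:|J|\to\U$ is \emph{closed} if $\prod_zS(\pre\,\rho\,z)$ implies $S(\con\,\rho)$ for every rule $\rho$.

\begin{lem}\label{lem:ind}
For every rule set there is an extensional closed predicate $D$ with the following properties.
\begin{enumerate}
\item \textup{(Induction)} If $S$ is extensional and closed, then $Dj$ implies $Sj$.
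\item \textup{(Inversion)} If $Dj$, then there is a rule $\rho$ with $\con\,\rho\approx j$ and $\prod_zD(\pre\,\rho\,z)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $v:\W(\mathcal R,Z)$ write $|v|:=\con(\node\,v)$, and define
\[
Pv:=\prod_z\big(|\ist\,v\,z|\approx\pre\,(\node\,v)\,z\big),\qquad
Dj:=\sum_v\big(|v|\approx j\big)\times P\her v.
\]
Clearly $D$ is extensional. Suppose that $D(\pre\,\rho\,z)$ holds for each $z$, with witness $v_z$. Then $v:=\wsup\,\rho\,(\lambda z.\,v_z)$ satisfies $P$, hence $P\her$ by~\eqref{eq:her}. So $D$ is closed. If $v$ witnesses $Dj$, then by~\eqref{eq:her} the tree $\ist\,v\,z$ witnesses $D(\pre\,(\node\,v)\,z)$, which proves (2).

For (1) it is enough to show that $P\her v$ implies $S|v|$, by induction on $v\equiv\wsup\,\rho\,f$. By~\eqref{eq:her} we have $P\her(fz)$ and $|fz|\approx\pre\,\rho\,z$. The inductive hypothesis and extensionality give $S(\pre\,\rho\,z)$ for all $z$, and so $S(\con\,\rho)$.
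\end{proof}

\subsection{Initiality}\label{ssec:init}

Let $(T,p,s)$ be a monic algebra. Let $D$ be the predicate on $T$ given by Lemma~\ref{lem:ind} for the following rules: for each $(a,k):\Pol T$, from the premises $kb$, with $b:Ba$, conclude $s(a,k)$. Let $W$ be the subsetoid of $T$ on $D$. Since $D$ is closed, $s$ restricts to an algebra structure on $W$, which we also call $s$.

Let $(C,q,c)$ be any algebra. We define the graph of the desired morphism as the predicate $G$ on $T\times C$ given by Lemma~\ref{lem:ind} for the following rules: for each $a$, $k$ and $l$ with $(a,k):\Pol T$ and $(a,l):\Pol C$, from the premises $(kb,lb)$, with $b:Ba$, conclude $(s(a,k),c(a,l))$.

\begin{lem}\label{lem:graph}\hfill
\begin{enumerate}
\item If $G(x,y)$ and $G(x,y')$, then $y\approx y'$.
\item If $Dx$, then there is $y:C$ with $G(x,y)$ and $qy\approx px$.
\end{enumerate}
\end{lem}

\begin{proof}
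(1) The predicate $S(x,y):=\prod_{y'}G(x,y')\to y\approx y'$ is extensional, so it suffices to show that it is closed. Take a rule $(a,k,l)$ with $S(kb,lb)$ for all $b$, and assume $G(s(a,k),y')$. By inversion there is a rule $(a',k',l')$ with
\[
s(a',k')\approx s(a,k),\qquad c(a',l')\approx y',\qquad \prod_{b'}G(k'b',l'b').
\]
As $s$ is injective, there is $\alpha:a\approx a'$ with $k\approx k'\circ B_\alpha$. Since $G$ is extensional we get $G(kb,l'(B_\alpha b))$, and hence $lb\approx l'(B_\alpha b)$, for all $b$. So $(a,l)\approx(a',l')$, and $c(a,l)\approx y'$.

(2) The predicate $Sx:=\sum_yG(x,y)\times(qy\approx px)$ is extensional, and we show that it is closed under the rules of $D$. Let $(a,k):\Pol T$ with $S(kb)$ for all $b$. Taking first components gives $l:|Ba|\to|C|$ with $G(kb,lb)$ and $q(lb)\approx p(kb)\approx r(a,b)$. If $b\approx b'$, then $kb\approx kb'$, so $G(kb,lb')$, and $lb\approx lb'$ by (1). Thus $(a,l):\Pol C$. Now $G(s(a,k),c(a,l))$ holds because $G$ is closed, and $q(c(a,l))\approx ta\approx p(s(a,k))$.
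\end{proof}

\begin{thm}\label{thm:init}
In $\T_0+{}$\textup{(Her)}, every dependent polynomial endofunctor on setoids has an initial algebra. In particular, setoids have W-types and dependent W-types in each of the extensions of $\T_0$ by \textup{(Id)}, \textup{(DW)}, \textup{(LW)} or \textup{(LN)}.
\end{thm}

\begin{proof}
Take $T$ from Proposition~\ref{prop:monic}, and let $W$, $C$ and $G$ be as above. Lemma~\ref{lem:graph}(2) gives a function $h:|W|\to|C|$ over $I$ with $G(x,h(x,d))$ for all $x:T$ and $d:Dx$. It is extensional by Lemma~\ref{lem:graph}(1) and extensionality of $G$. For $(a,k):\Pol W$, closure of $G$ shows that $G$ relates the element underlying $s(a,k)$ to $c(a,h\circ k)$. So $h(s(a,k))\approx c(a,h\circ k)$, again by Lemma~\ref{lem:graph}(1), and $h$ is a morphism.

Let $h'$ be another morphism, and consider the extensional predicate
\[
Sx:=\sum_{d:Dx}h'(x,d)\approx h(x,d)
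\]
on $T$. Let $(a,k):\Pol T$ with $S(kb)$ for all $b$. Then $k$ lifts to a map $\tilde k:Ba\Rightarrow W$, which is extensional because the equality of $W$ ignores proofs of $D$, and $h'\circ\tilde k\approx h\circ\tilde k$. Hence
\[
h'(s(a,\tilde k))\approx c(a,h'\circ\tilde k)\approx c(a,h\circ\tilde k)\approx h(s(a,\tilde k)),
\]
so $S$ is closed. By induction $Dx$ implies $Sx$. As $h$ and $h'$ are extensional, $h'\approx h$.

The second statement follows by Proposition~\ref{prop:easy} and Theorem~\ref{thm:id}.
\end{proof}

\section{A model in which setoids do not have W-types}\label{sec:model}

This section is carried out in classical set theory. We recall the modest set model in Section~\ref{ssec:mod} and cut it down to a model of $\T_1$ with fewer families in Section~\ref{ssec:bd}. The counterexample is in Section~\ref{ssec:counter}.

\subsection{Modest sets}\label{ssec:mod}

A \emph{modest set} is a set with a realisability relation between natural numbers and its elements, such that every element has a realiser and every number realises at most one element. We take the underlying sets to be hereditarily countable, so that there is only a set of modest sets. A \emph{morphism} is a function that is \emph{tracked} by a partial computable function on realisers. Every subset of a modest set is a modest set with the inherited realisers.

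Modest sets are the contexts of a standard category with families~\cite{Str91,Hof97}. A type over $\Gamma$ is an arbitrary function $A$ from the points of $\Gamma$ to modest sets, and substitution is composition. The extended context $\Gamma.A$ consists of the pairs $(\gamma,a)$ with $a\in A(\gamma)$, realised by pairs of realisers. Terms are the tracked sections.

This model has $\mathsf 0$, $\mathsf 1$, $\N$, sums, $\sum$-types, $\prod$-types and W-types, all computed fibrewise. The fibre of $\prod(A,B)$ at $\gamma$ is the set of tracked dependent functions on $A(\gamma)$. The fibre of $\W(A,B)$ is the set of those well-founded trees that have a realiser, where $\langle m,e\rangle$ realises $\wsup\,a\,f$ if $m$ realises $a$ and the $e$-th partial computable function tracks $f$; see also~\cite{BK04}. Its eliminator is tracked by the recursion theorem. What matters for us is that the fibres of $\sum(A,B)$, $\prod(A,B)$ and $\W(A,B)$ at $\gamma$ depend only on the modest set $A(\gamma)$ and the function $a\mapsto B(\gamma,a)$.

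\subsection{Bounded families}\label{ssec:bd}

The next definition is the computable analogue of iterated quasi-components in topology.

\begin{dfn}
For a modest set $\Gamma$ we define equivalence relations $\sim_n$ on $\Gamma$, with classes $[x]_n$. The relation $\sim_0$ is total. We put $x\sim_{n+1}y$ if $x\sim_ny$ and $g(x)=g(y)$ for every morphism $g:[x]_n\to\mathsf 2$.

A type $A$ over $\Gamma$ has \emph{rank at most $n$} if $x\sim_ny$ implies that $A(x)$ and $A(y)$ are the same modest set. It is \emph{bounded} if it has rank at most $n$ for some $n$.
\end{dfn}

\begin{lem}\label{lem:levels}\hfill
\begin{enumerate}
\item Let $f:\Delta\to\Gamma$ be a morphism whose image lies in a single $\sim_n$-class. Then $x\sim_my$ implies $f(x)\sim_{n+m}f(y)$. In particular, taking $n=0$, every morphism preserves $\sim_m$.
\item If $x\sim_{n+m}y$ in $\Gamma$, then $x\sim_my$ in the modest set $[x]_n$.
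\end{enumerate}
\end{lem}

\begin{proof}
(1) We use induction on $m$, the case $m=0$ being the hypothesis. Let $x\sim_{m+1}y$. By the inductive hypothesis, $f$ restricts to a morphism $[x]_m\to[f(x)]_{n+m}$. Its composite with any morphism $[f(x)]_{n+m}\to\mathsf 2$ takes the same value at $x$ and $y$. So $f(x)\sim_{n+m+1}f(y)$.

(2) By induction on $m$, the $\sim_m$-class of $x$ computed in $[x]_n$ is the modest set $[x]_{n+m}$.
\end{proof}

\begin{prop}\label{prop:bd}
Modest sets, bounded types and their terms form a category with families that has all the type formers of $\T_1$.
\end{prop}

\begin{proof}
Bounded types are stable under substitution by Lemma~\ref{lem:levels}(1). It suffices to check that they are closed under the formation rules, since the terms and equations are inherited. The constant families $\mathsf 0$, $\mathsf 1$ and $\N$ have rank $0$, and a sum of two types of rank at most $n$ has rank at most $n$.

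Let $A$ over $\Gamma$ have rank at most $n$, let $B$ over $\Gamma.A$ have rank at most $m$, and let $\gamma\sim_{n+m}\gamma'$. The family $A$ is constant on $[\gamma]_n$. So for each $a\in A(\gamma)$ the function $\delta\mapsto(\delta,a)$ is a morphism $[\gamma]_n\to\Gamma.A$, tracked by pairing with a fixed realiser of $a$. By the two parts of Lemma~\ref{lem:levels} we get $(\gamma,a)\sim_m(\gamma',a)$. Therefore
\[
A(\gamma)=A(\gamma')\qquad\text{and}\qquad B(\gamma,a)=B(\gamma',a)\text{ for all }a\in A(\gamma).
\]
It follows that $\sum(A,B)$, $\prod(A,B)$ and $\W(A,B)$ have rank at most $n+m$.

Finally, let $C$ over $\Gamma.A$ and $D$ over $\Gamma.B$ have rank at most $m$, where now $A$ and $B$ are both over $\Gamma$. Let $[C,D]$ be the type over $\Gamma.(A+B)$ defined by cases, and let $x\sim_{1+m}y$. The summand of a point is given by a morphism to $\mathsf 2$, so $[x]_1$ lies in one summand, say the left one. Removing the tag is a morphism $[x]_1\to\Gamma.A$, and by Lemma~\ref{lem:levels} it sends $x$ and $y$ to $\sim_m$-related points. So $[C,D]$ has rank at most $1+m$.
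\end{proof}

We call this the \emph{bounded model}. Like any category with families, it interprets the logical framework in presheaves on its contexts~\cite{Hof97,Hof99}. The universe $\U$ is the presheaf of bounded types, the elements of a small type are its terms, and the constants of $\T_1$ are given by Proposition~\ref{prop:bd}. In particular, a closed setoid is a modest set $|X|$ with a \emph{bounded} family $\approx$ over $|X|\times|X|$ and terms making it an equivalence relation.

\begin{rmk}
In general, the $\prod$-type of small types is only canonically isomorphic to the one formed in presheaves. Here the two can be made equal, as a universe \`a la Russell requires. Types and terms over $\Gamma$ are functions on the points of $\Gamma$, so we may work with concrete presheaves: sets equipped, for each $\Gamma$, with a set of admissible functions out of $\Gamma$ that contains the constants and is closed under precomposition with morphisms. By the Yoneda lemma, both $\prod$-types then consist of the tracked dependent functions and have the same admissible functions.
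\end{rmk}

\subsection{A polynomial functor with no initial algebra}\label{ssec:counter}

In $\T_1$, let $A$ be the setoid on $\N\to\mathsf 2$ with pointwise equality, defined using the family on $\mathsf 2\times\mathsf 2$ from Section~\ref{ssec:tt}. Let $o:=\lambda n.\,0$. For $\alpha:A$ let $B\alpha$ be the type $\alpha\approx o$, with any two elements declared equal. Symmetry and transitivity provide transports, so $B$ is a setoid family over $A$.

In the bounded model, $|A|$ is the set of computable binary sequences, and $\alpha\approx\alpha'$ is non-empty exactly when $\alpha=\alpha'$. In particular $B\alpha$ is empty for $\alpha\neq o$, and $Bo$ is not.

\begin{thm}\label{thm:counter}
In the bounded model the functor $\Pol_B$ has no monic algebra. Hence $\T_1$ does not prove that $\Pol_B$ has an initial algebra, or any fixed point.
\end{thm}

\begin{proof}
Suppose that $s:\Pol_BX\Rightarrow X$ is a monic algebra in the model. The term
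\[
c(\alpha,x):=s(\alpha,\lambda b.\,x),
\]
where the extensionality proof of $\lambda b.\,x$ is reflexivity at $x$, denotes a morphism $c:|A|\times|X|\to|X|$. If $\alpha\neq o$, then both $\lambda b.\,x$ and its extensionality proof denote the empty function. So, as points of $|X|$,
\begin{equation}\label{eq:collapse}
c(\alpha,x)=c(\alpha,y)\qquad\text{for all }x,y\text{ and all }\alpha\neq o.
\end{equation}
Let $\sigma:|X|\to|X|$ be the morphism $c(o,-)$.

We claim that $\sigma x\sim_1\sigma y$ for all $x$ and $y$. Otherwise there is a morphism $g:|X|\to\mathsf 2$ with $g(\sigma x)\neq g(\sigma y)$. For $e\in\mathbb N$, let $\alpha_e(i)$ be $1$ if the $e$-th Turing machine halts within $i$ steps, and $0$ otherwise. A realiser of $\alpha_e$ can be computed from $e$. Using fixed realisers of $x$ and $y$, we can therefore decide whether
\[
g(c(\alpha_e,x))=g(c(\alpha_e,y)).
\]
If the machine halts, this equation holds by~\eqref{eq:collapse}. If it does not, then $\alpha_e=o$ and the equation fails. This decides the halting problem, and the claim follows.

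By the claim and Lemma~\ref{lem:levels}(1), $x\sim_my$ implies $\sigma x\sim_{m+1}\sigma y$. So $\sigma^nx\sim_n\sigma^ny$ for all $x$, $y$ and $n$. Choose $n$ such that the equality of $X$ has rank at most $n$. Since $z\mapsto(\sigma^nx,z)$ is a morphism, we have
\[
(\sigma^nx,\sigma^nx)\sim_n(\sigma^nx,\sigma^ny)\quad\text{in }|X|\times|X|.
\]
The fibres of $\approx$ over these two points are therefore the same. The first is non-empty by reflexivity, so $\sigma^nx\approx\sigma^ny$ is non-empty too.

As $s$ is injective and $Bo$ is non-empty, $\sigma x\approx\sigma y$ implies $x\approx y$. Applying this $n$ times, we find that any two points of $|X|$ are equal in the setoid $X$. Now take two distinct computable sequences $\alpha$ and $\alpha'$, both different from $o$. Paired with the empty function, they give two points of $\Pol_BX$, whose images under $s$ are equal in $X$. By injectivity $\alpha\approx\alpha'$ is non-empty, a contradiction.

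A fixed point $\Pol_BX\cong X$ is a monic algebra, and an initial algebra is a fixed point. So the second statement follows by soundness.
\end{proof}

\begin{rmk}
The bounded model lacks identity types only where W-types are involved. Call a bounded type $A$ over $\Gamma$ \emph{separated} if the family over $\Gamma.A.A$ with fibre $\mathsf 1$ on the diagonal and $\mathsf 0$ elsewhere is bounded. That family is then an identity type for $A$, with equality reflection. The types $\mathsf 0$, $\mathsf 1$ and $\N$ are separated, because their equality is decidable. Separated types are closed under $\prod$, $\sum$ and $+$: the componentwise description of equality is bounded by Proposition~\ref{prop:bd}, and it is non-empty exactly on the diagonal. So Theorem~\ref{thm:counter} remains true if all these types are given extensional identity types.
\end{rmk}

We can now combine the positive and the negative results.

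\begin{cor}\label{cor:class}
Let $\T$ be obtained from $\T_0$ by adding any selection of the following: the empty type, natural numbers with small elimination, binary sums with or without large elimination, \textup{(Id)}, \textup{(DW)}, \textup{(LW)}, \textup{(LN)}. The following are equivalent.
\begin{enumerate}
\item The selection includes at least one of \textup{(Id)}, \textup{(DW)}, \textup{(LW)} and \textup{(LN)}.
\item $\T$ proves \textup{(Her)}.
\item $\T$ proves that setoids have dependent W-types.
\item $\T$ proves that setoids have W-types.
\item $\T$ proves that every polynomial endofunctor on setoids has a monic algebra.
\end{enumerate}
\end{cor}

\begin{proof}
(1) implies (2) by Proposition~\ref{prop:easy} and Theorem~\ref{thm:id}, and (2) implies (3) by Theorem~\ref{thm:init}. Statement (4) is a special case of (3), and it implies (5) by Lambek's lemma. If (1) fails, then $\T$ is contained in $\T_1$, so (5) fails by Theorem~\ref{thm:counter}.
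\end{proof}

In particular, dependent W-types cannot be defined from ordinary ones in $\T_1$, even if one asks only for the constructor and case analysis, since Proposition~\ref{prop:easy} uses nothing more. The corollary concerns the theories listed in it. We do not know whether, in an arbitrary extension of $\T_0$, the existence of W-types in setoids implies (Her).

\end{document}
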